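\documentclass[letterpaper, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\NN}{\mathbb N}
\newcommand{\zero}{\hat 0}
\renewcommand{\qedsymbol}{{\bf QED}}

\begin{document}

\title[Schensted's Theorem and Young's Lattice]{SCHENSTED'S THEOREM\\
and the\\ RIGIDITY OF YOUNG'S LATTICE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every bumping scheme on every differential poset gives a Robinson-Schensted
algorithm. We determine the place of the classical algorithm in this family.
Schensted's theorem on increasing subsequences survives in every differential
poset as a sharp inequality, and equality forces Young's lattice to split off as
a direct factor. If the shape determines the length of the longest increasing
subsequence, then there are at least $p(n)$ shapes of size $n$, even for
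arbitrary dual graded graphs. Finally, row insertion is the only algorithm of the
family, on any differential poset, which is invariant under reversing and
complementing the permutation, or which is compatible with deleting the first
letter. For ordinary permutations it is also the only one with a plactic monoid.
\end{abstract}

\maketitle

\section*{Introduction}

The Robinson-Schensted algorithm (briefly RSA) proves the identity
\begin{equation}
n!=\sum_{\lambda\vdash n}f_\lambda^2 \tag{I.1}
\end{equation}
by matching permutations with pairs of standard tableaux. Garsia and McLarnan~[9]
derived it from the upward and downward recursions for $f_\lambda$. Their
derivation requires an arbitrary choice at each shape, called a {\it bumping
scheme,\/} and every choice gives another bijection. The shapes themselves can
also be varied. By the work of Fomin [6,8] and Stanley [16], Young's lattice $Y$
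may be replaced by any $1$-differential poset, and there are uncountably many of
these~[11]. One obtains bijective proofs of
\begin{equation}
n!=\sum_{|x|=n}f_x^2\;, \tag{I.2}
\end{equation}
where $f_x$ counts the saturated chains from the minimum to $x$.

The RSA, however, does much more than prove (I.1). Its shape gives the length of
the longest increasing subsequence. It has Sch\"utzenberger's symmetries, and its
insertion classes form the plactic monoid. Garsia and McLarnan raised the question
of what the other correspondences enumerate, and observed that some of them seem
less natural than others. We shall determine exactly which members of the whole
family have each of the properties just listed.

The first result holds without any hypothesis on the poset. If $z$ is an element
of rank $k$ in a $1$-differential poset, then
\begin{equation}
\sum_{|x|=n,\ x\not\ge z}f_x^2\ \le\
\#\{\sigma\in S_n:\ \sigma\text{ has no increasing subsequence of length }k\}.
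\tag{I.3}
\end{equation}
When the poset is $Y$ and $z$ is a single row, Schensted's theorem [13] says that
the two sides are equal. We prove that $Y$ is the only $1$-differential poset in
which (I.3) is an identity for infinitely many $z$. This rests on a splitting
theorem: a differential poset which has an order-preserving injection sending each
element to one of its upper covers has $Y$ as a direct factor. It follows that
Schensted's theorem about the first row forces the existence of all the other
rows.

The second result concerns the number of shapes. Stanley [16, Problem 6] suggested
that an $r$-differential poset has at least as many elements in each rank as $Y^r$.
Dai, Deng, Shi, Wu and Yang [3] recently disproved this for $r=3$. We show that
Stanley's bound does hold, for all $r$ and in all ranks, whenever Schensted's
theorem holds. Here we allow arbitrary dual graded graphs, which in general may
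have just one vertex in each rank. We do not settle Stanley's question for
unrestricted $1$-differential posets; see [18] for a general lower bound.

The third result is a uniqueness theorem for the algorithm. Suppose that deleting
the first letter of a permutation always makes its shape smaller, or that the shape
is unchanged when the permutation matrix is given a half turn. Then the poset is
$Y^r$ and the algorithm is row insertion. For $r=1$ the same conclusion holds if
the insertion classes form a monoid.

The closest earlier characterizations of $Y$ assume a lattice structure. Stanley
[16, Prop.~5.5] showed that $Y^r$ is the only distributive $r$-differential
lattice. Byrnes [2] showed that $Y$ and the Young-Fibonacci lattice are the only
$1$-differential lattices, and Worley [19] classified a family of weighted
distributive ones. We make no such assumption. Without it a classification of the
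posets is out of reach, since their first two ranks already include all finite
projective planes~[18].

We first recall the general algorithm and the classical facts we need. We then
prove the three results in the order just described, with examples. The proofs are
elementary.

\section{Background}

Let $X$ be a graded poset with minimum $\zero$ and finite ranks. We write $|x|$ for
the rank of $x$, and $x\lessdot y$ when $y$ covers $x$. The poset is
{\it $r$-differential\/} if
\begin{enumerate}
\item[(D1)] an element with $d$ lower covers has $d+r$ upper covers;
\item[(D2)] two distinct elements have as many common upper covers as common lower
covers.
\end{enumerate}
The number in (D2) is always $0$ or $1$ [16, Prop.~1.2]. We use this constantly.
The only $0$-differential poset is a point, and from now on $X$ is
$r$-differential with $r\ge1$. The basic example is $Y^r$, whose elements are
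$r$-tuples $\nu=(\nu^1,\ldots,\nu^r)$ of partitions. Let $p_r(n)$ be the number of
its elements of rank $n$.

A {\it permutation\/} will mean a word of distinct numbers, each carrying one of
the colors $1,\ldots,r$. Only the relative order of the numbers matters. For
$\sigma$ nonempty, let $\sigma'$ be $\sigma$ without its last letter, and let
$\sigma''$ be $\sigma$ without its largest letter.

A {\it bumping scheme\/} on $X$ is a family of bijections
$$
\beta_x:\{1,\ldots,r\}\sqcup\{\text{lower covers of }x\}\longrightarrow
\{\text{upper covers of }x\},
$$
one for each $x\in X$. For $X=Y$ this is the notion of [9], where the square added
by $\beta_x(1)$ is called the {\it lone square.\/} A scheme assigns to each
permutation $\sigma$ a {\it shape\/} $\sh(\sigma)\in X$. The empty word has shape
$\zero$. Otherwise put $x=\sh(\sigma')$ and distinguish three cases.

\begin{enumerate}
\item[] {\bf Case I:} The last letter is the largest, and has color $c$. Then
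$\sh(\sigma)=\beta_x(c)$.
\end{enumerate}
In the other two cases $\sh(\sigma')$ and $\sh(\sigma'')$ both cover the shape $w$
of the word obtained by deleting the last letter and the largest letter.
\begin{enumerate}
\item[] {\bf Case II:} If $\sh(\sigma'')\ne x$, then $\sh(\sigma)$ is the common
upper cover of $x$ and $\sh(\sigma'')$.
\item[] {\bf Case III:} If $\sh(\sigma'')=x$, then $\sh(\sigma)=\beta_x(w)$.
\end{enumerate}

Let $P(\sigma)$ be the chain of shapes of the subwords formed by the $j$ smallest
letters, for $j=0,1,\ldots$, and let $Q(\sigma)$ be the chain of shapes of the
prefixes. Then
\begin{equation}
\sigma\longleftrightarrow\bigl(P(\sigma),Q(\sigma)\bigr) \tag{1.1}
\end{equation}
is a bijection between permutations of length $n$ and pairs of saturated chains
from $\zero$ to a common element of rank $n$ [6,8,12]. In particular $f_x^2$
permutations have shape $x$. Another consequence is the following:
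\begin{equation}
\begin{gathered}
\text{if $x'\lessdot y$ and $x''\lessdot y$, with $x'=x''$ allowed, then some
$\sigma$ has}\\
\sh(\sigma)=y,\qquad\sh(\sigma')=x',\qquad\sh(\sigma'')=x''.
\end{gathered}\tag{1.2}
\end{equation}
The definition shows that $P(\sigma a)$ is determined by $P(\sigma)$ together with
the color and relative size of the new letter $a$. It also shows that
$\sh(\sigma^{-1})=\sh(\sigma)$.

By {\it row insertion\/} we mean the following scheme on $Y^r$. The color $c$ adds
a square to the first row of $\nu^c$, and a removable square in row $i$ of $\nu^c$
is sent to the addible square in row $i+1$ of $\nu^c$. We denote the resulting shape
by $\Lambda(\sigma)$. Its $c^{\text{th}}$ component is the ordinary RSA shape of the
subword of color $c$.

Let $L_c(\sigma)$ be the greatest length of an increasing subsequence of color $c$.
An increasing subsequence cannot contain both the last letter and the largest
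letter unless they coincide. Hence
\begin{equation}
L_c(\sigma)=
\begin{cases}
L_c(\sigma')+1&\text{in Case I with color $c$,}\\
\max\bigl(L_c(\sigma'),L_c(\sigma'')\bigr)&\text{otherwise.}
\end{cases}\tag{1.3}
\end{equation}
Let $\sigma^\#$ be obtained by reading $\sigma$ backward and reversing the order of
the alphabet, each letter keeping its color. We need four facts about the ordinary
RSA, all of which may be found in [17, Ch.~7 and its Appendix~1].
\begin{enumerate}
\item[(R1)] The first row of the shape has the length of a longest increasing
subsequence~[13].
\item[(R2)] The permutations $\sigma$ and $\sigma^\#$ have the same shape [14].
\item[(R3)] Erase the entry $1$ from the recording tableau of $\sigma$, and
repeatedly slide into the hole the smaller of its two outer neighbors (or the only
one), until the hole reaches a removable square. Deleting the first letter of
$\sigma$ removes this square from its shape [14].
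\item[(R4)] Two words have the same insertion tableau if and only if they are
connected by the replacements $acb\leftrightarrow cab$ and $bac\leftrightarrow bca$
of three adjacent letters, where $a<b<c$ [10].
\end{enumerate}

For one proposition we use a wider setting. A pair of {\it $r$-dual graded
graphs\/}~[7] consists of finite sets $V_0=\{\zero\},V_1,V_2,\ldots$ and linear maps
$U:\mathbb RV_n\to\mathbb RV_{n+1}$ and $D:\mathbb RV_n\to\mathbb RV_{n-1}$, given by
nonnegative integer matrices, such that
$$
DU-UD=rI.
$$
The entries count upward and downward edges, and $D$ need not be the transpose of
$U$. A bumping scheme is now any family of bijections proving this relation entry by
entry. It again assigns a shape in $V_n$ to each permutation of length $n$.

The bijection (1.1) has the following extension [8,12]. Take a sequence of $m$ up
steps and $m$ down steps in which no initial segment has more downs than ups. Draw a
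path from $(0,m)$ to $(m,0)$, going east for each up step and south for each down
step.
\begin{enumerate}
\item[(F)] The walks from $\zero$ to $\zero$ with this sequence of steps are in
bijection with the placements of $m$ nonattacking colored rooks on the Ferrers board
under the path. The vertex visited at a point of the path is the shape of the
permutation formed by the rooks southwest of that point.
\end{enumerate}

\section{Results}

An element of a general differential poset has no first row, so we begin by finding
a substitute. Call a function $\ell:X\to\NN$ a {\it gauge\/} if $\ell(\zero)=0$, if
$\ell$ is order-preserving, and if every $x$ has an upper cover $y$ with
$\ell(y)>\ell(x)$. Let $A(n,k)$ be the number of permutations of length $n$ with
$L_1(\sigma)<k$.

The inequality below makes no mention of a bumping scheme. We are therefore free to
choose one which suits the gauge.

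\begin{prop}
For every gauge $\ell$ and all $n$ and $k$,
\begin{equation}
\sum_{|x|=n,\ \ell(x)<k}f_x^2\ \le\ A(n,k). \tag{2.1}
\end{equation}
\end{prop}

\begin{proof}
Choose a scheme with $\ell(\beta_x(1))>\ell(x)$ for every $x$. We claim that
\begin{equation}
\ell(\sh(\sigma))\ge L_1(\sigma). \tag{2.2}
\end{equation}
In every case $\sh(\sigma)$ covers $\sh(\sigma')$ and $\sh(\sigma'')$, so the left
side is at least the larger of $\ell(\sh(\sigma'))$ and $\ell(\sh(\sigma''))$. In
Case~I with color $1$ it is at least $\ell(\sh(\sigma'))+1$. Thus (2.2) follows from
(1.3) by induction. By (1.1), the left side of (2.1) counts the permutations of
length $n$ with $\ell(\sh(\sigma))<k$. By (2.2) each of them is counted by $A(n,k)$.
\end{proof}

To treat the case of equality, we isolate the local properties of the first row. A
{\it Schensted pair\/} on $X$ consists of a function $\ell:X\to\NN$ with
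$\ell(\zero)=0$ and an injection $\alpha:X\to X$ such that, for every $x$,
\begin{equation}
\begin{gathered}
x\lessdot\alpha x,\qquad \ell(\alpha x)=\ell(x)+1,\\
\ell(y)=\ell(x)\ \text{ for every other upper cover $y$ of $x$.}
\end{gathered}\tag{2.3}
\end{equation}
A cover along which $\ell$ is constant will be called {\it level.\/} On $Y$ one may
take $\ell(\lambda)=\lambda_1$ and let $\alpha$ lengthen the first row. Identifying
$\lambda$ with $\alpha\lambda$ then amounts to forgetting that row, and the second
row takes its place. The next proof shows that the axioms alone allow this step to
be carried out, and hence repeated.

\begin{prop}[Splitting]
Let $(\ell,\alpha)$ be a Schensted pair on $X$. Then $X_0=\{x:\ell(x)=0\}$ is an
$(r-1)$-differential poset, and there is an isomorphism
$$
X\cong Y\times X_0
$$
under which $\ell$ is the length of the first row and $\alpha$ adds a square to that
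row.
\end{prop}

\begin{proof}
We first record how $\alpha$ acts on level covers.
\begin{enumerate}
\item[(a)] If $x\lessdot y$ is level, then $\alpha x\lessdot\alpha y$.
\item[(b)] If $v\lessdot\alpha y$ is level, then $v=\alpha x$ for some level cover
$x\lessdot y$.
\end{enumerate}
For (a), the distinct elements $y$ and $\alpha x$ have a common upper cover $z$.
Since $\ell(z)\ge\ell(\alpha x)>\ell(y)$, we have $z=\alpha y$. For (b), the distinct
elements $v$ and $y$ have a common lower cover $x$. Since
$\ell(x)\le\ell(y)<\ell(v)$, we have $v=\alpha x$ and $\ell(x)=\ell(y)$.

As $\alpha$ is injective and raises rank, $X$ is the disjoint union of the
{\it strings\/}
$$
s=\{x,\alpha x,\alpha^2x,\ldots\},\qquad x\notin\alpha X.
$$
Let $\bar X$ be the set of strings, and let $\bar\ell(s)$ be the value of $\ell$ on
the first element of $s$. For $j\ge\bar\ell(s)$, let $s_j$ be the element of $s$ on
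which $\ell$ equals $j$. The integer $|s|=|s_j|-j$ is nonnegative and does not depend
on $j$. Write $s\lessdot t$ if $s_j\lessdot t_j$ for some $j$. In that case
$|t|=|s|+1$, and (a) and (b) give
\begin{equation}
\bar\ell(s)\le\bar\ell(t),\qquad
s_j\lessdot t_j\ \text{ for all }j\ge\bar\ell(t). \tag{2.4}
\end{equation}
The covers of $X$ are those in (2.4) together with the covers
$s_j\lessdot s_{j+1}$. We now show that $\bar X$ is $r$-differential and carries a
Schensted pair of its own.

Let $s$ have $d$ lower covers in $\bar X$. By (2.4), the element $s_j$ has $d$ lower
covers if $j=\bar\ell(s)$, and $d+1$ if $j>\bar\ell(s)$. Apply (D1) to $s_j$ and
discard the upper cover $s_{j+1}$. This gives
\begin{equation}
\#\{t:\ s\lessdot t,\ \bar\ell(t)\le j\}=
\begin{cases}
d+r-1&\text{if }j=\bar\ell(s),\\
d+r&\text{if }j>\bar\ell(s).
\end{cases}\tag{2.5}
\end{equation}
Thus $s$ has $d+r$ upper covers. On exactly one of them, which we call $\bar\alpha s$,
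the function $\bar\ell$ takes the value $\bar\ell(s)+1$. On the others it takes the
value $\bar\ell(s)$. If $d=0$, the first element of $s$ has no lower cover and so is
$\zero$. Hence the string of $\zero$ is the minimum of $\bar X$, and the ranks of
$\bar X$ are finite.

Next let $s\ne\tilde s$ have the same rank, and let
$j\ge j_0=\max(\bar\ell(s),\bar\ell(\tilde s))$. A common upper or lower cover of
$s_j$ and $\tilde s_j$ has $\ell=j$, for otherwise it would lie in both strings. By
(2.4), the common lower covers of $s_j$ and $\tilde s_j$ correspond to those of $s$
and $\tilde s$. Their common upper covers correspond to the common upper covers $t$
of $s$ and $\tilde s$ with $\bar\ell(t)\le j$. By (D2) these two sets have the same
size for every $j\ge j_0$. Taking $j$ large proves (D2) for $\bar X$. Taking $j=j_0$
then shows that every common upper cover $t$ has $\bar\ell(t)\le j_0$. In particular
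$t$ cannot equal both $\bar\alpha s$ and $\bar\alpha\tilde s$. So $\bar\alpha$ is
injective, and $(\bar\ell,\bar\alpha)$ is a Schensted pair on $\bar X$.

The map $s_j\mapsto(j,s)$ identifies the Hasse diagram of $X$ with the subgraph of
that of $\NN\times\bar X$ induced on the pairs with $j\ge\bar\ell(s)$. In particular
it identifies $X_0$ with $\{s:\bar\ell(s)=0\}$. Repeat the construction $k$ times,
obtaining a poset $X^{(k)}$ with a function $\ell^{(k)}$. The Hasse diagram of $X$
becomes the subgraph of that of $\NN^k\times X^{(k)}$ induced on the elements
$$
(\lambda_1,\ldots,\lambda_k,s),\qquad
\lambda_1\ge\lambda_2\ge\ldots\ge\lambda_k\ge\ell^{(k)}(s).
$$
Such an element has rank $\lambda_1+\ldots+\lambda_k+|s|$. If this is less than $k$,
then $\lambda_k=0$, and $s$ lies in the zero set of $\ell^{(k)}$, which has been
identified with $X_0$. So $X$ and $Y\times X_0$ are isomorphic in ranks less than $k$.
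On these ranks, passing from $k$ to $k+1$ merely appends a zero part. The isomorphisms
therefore fit together, and they treat $\ell$ and $\alpha$ as stated.

Finally, $X_0$ contains all lower covers, and all but one of the upper covers, of each
of its elements. Since $\alpha$ is injective, it also contains the common upper covers
of any two of them. Hence it is $(r-1)$-differential.
\end{proof}

The hypothesis can be stated without $\ell$. Suppose only that $\alpha$ is an
order-preserving injection with $x\lessdot\alpha x$ for all $x$. Let $x\ne v$ have
the common lower cover $w$ and the common upper cover $y$. We claim that $y=\alpha x$
if and only if $v=\alpha w$. If $v=\alpha w$, then $\alpha x$ covers $x$ and $v$, and
so equals $y$. If $y=\alpha x$ but $v\ne\alpha w$, then $y$ and $\alpha v$ both cover
$v$ and $\alpha w$, so $\alpha v=\alpha x$, which is impossible. By the claim and
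induction on rank, all saturated chains from $\zero$ to a given element have the same
number of steps of the form $x\lessdot\alpha x$. This number defines a function
$\ell$ satisfying (2.3). Thus {\it a differential poset has $Y$ as a direct factor if
and only if it has an order-preserving injection sending each element to an upper
cover.}

We can now describe all the posets in which Schensted's theorem holds, whether
pointwise or only in distribution.

\begin{prop}
For a function $\ell:X\to\NN$ the following are equivalent.
\begin{enumerate}
\item The function $\ell$ is a gauge, and there are infinitely many $n$ for which
{\rm(2.1)} is an equality for all $k$.
\item For some bumping scheme, $\ell(\sh(\sigma))=L_1(\sigma)$ for all $\sigma$.
\item There is an isomorphism $X\cong Y\times X_0$, with $X_0$ an
$(r-1)$-differential poset, under which $\ell$ is the length of the first row.
\end{enumerate}
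When these hold, the schemes in {\rm(2)} are exactly those in which $\beta_x(1)$
always lengthens the first row.
\end{prop}

\begin{proof}
Assume (1), and take the scheme used in Prop.~1. If (2.2) is strict for some $\sigma$,
it remains strict when a new largest letter of color $1$ is appended. It is then strict
for some permutation of every sufficiently large length $n$. For each such $n$ one of
the inequalities (2.1) is strict, contrary to (1). This proves (2).

Assume (2), and put $\alpha x=\beta_x(1)$. Given $x\lessdot y$, use (1.2) to find
$\sigma$ of shape $y$ with $\sh(\sigma')=\sh(\sigma'')=x$. This permutation is in
Case~I with color $1$ exactly when $y=\alpha x$, so (1.3) gives (2.3). If $y$ covers
distinct elements $x'$ and $x''$, then (1.2) and (1.3) give
$\ell(y)=\max(\ell(x'),\ell(x''))$. Hence $y$ cannot be both $\alpha x'$ and
$\alpha x''$. So $(\ell,\alpha)$ is a Schensted pair. Prop.~2 now gives (3), and shows
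that $\beta_x(1)$ lengthens the first row.

Assume (3), and take any scheme in which $\beta_x(1)$ lengthens the first row. In
Case~II the new first row is the longer of the two old ones. In Case~III, and in Case~I
with a color other than $1$, it is unchanged. So $\ell(\sh(\sigma))$ satisfies (1.3) and
equals $L_1(\sigma)$. Since $\ell$ is clearly a gauge, (1) follows from (1.1).
\end{proof}

For $r=1$ this is a complete classification. The only automorphisms of $Y$ are the
identity and conjugation, since its join-irreducible elements form the poset $\NN^2$.
Therefore {\it the length of the longest increasing subsequence is a function of the
shape if and only if the poset is $Y$ and the lone square lies always in the first row
or always in the first column.}

Every differential poset has many gauges, and they yield the inequality announced in
the Introduction.

\begin{prop}
If $z\in X$ has rank $k$, then for all $n$
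\begin{equation}
\sum_{|x|=n,\ x\not\ge z}f_x^2\ \le\ A(n,k). \tag{2.6}
\end{equation}
There are infinitely many $z$ for which equality holds for all $n$ if and only if $Y$
is a direct factor of $X$. For $r=1$, this happens only when $X\cong Y$.
\end{prop}

\begin{proof}
Let $\zero=t_0\lessdot t_1\lessdot\ldots$ be an infinite chain, and put
\begin{equation}
\ell(x)=\max\{j:\ t_j\le x\}. \tag{2.7}
\end{equation}
To see that $\ell$ is a gauge, we show that every $x\ge t_j$ has an upper cover
$y\ge t_{j+1}$. This is clear for $x=t_j$. Suppose that $y$ serves for $x$, and let
$x\lessdot v$. If $v=y$, any upper cover of $v$ serves for $v$. Otherwise the common
upper cover of $v$ and $y$ does. The assertion follows by induction along a chain from
$t_j$. Choosing the infinite chain with $t_k=z$, we obtain (2.6) from (2.1).

Call $z$ {\it extremal\/} if (2.6) is an equality for all $n$. The extremal elements
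form an order ideal. Indeed, let $u<z$, choose the chain with $t_j=u$ and $t_k=z$, and
take the scheme of Prop.~1. If $u$ is not extremal, some $\sigma$ has
$\ell(\sh(\sigma))\ge j>L_1(\sigma)$. Appending $k-j$ successive new largest letters of
color $1$ gives a permutation $\tau$ with $\ell(\sh(\tau))\ge k>L_1(\tau)$. Then $z$ is
not extremal either.

If this ideal is infinite, it contains an infinite saturated chain from $\zero$, by
K\"onig's lemma. The gauge (2.7) of that chain satisfies condition (1) of Prop.~3, so $Y$
is a factor. Conversely, if $X\cong Y\times X_0$, then Prop.~3 shows that every element
$((k),\zero)$ is extremal.
\end{proof}

As an example, take the Young-Fibonacci lattice. It agrees with $Y$ through rank~$4$. Its
eight elements of rank $5$ have the following sets of lower covers and values of $f_x$:
$$
\begin{array}{cccccccc}
\{4\}&\{4,31\}&\{31\}&\{31,22,211\}&\{22\}&\{211\}&\{211,1^4\}&\{1^4\}\\
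1&4&3&8&2&3&4&1
\end{array}
$$
The last four are those not above $z=(3)$. They contribute $4+9+16+1=30$, whereas
$A(5,3)=42$.

Proposition 4 transfers known estimates for increasing subsequences to all differential
posets. For $r=1$, the left side of (2.6) is at most $(k-1)^{2n}$, since the permutations
counted by $A(n,k)$ are unions of $k-1$ decreasing subsequences. Also, choose $x$ of rank
$n$ with probability $f_x^2/n!$, and let $z_n$ be any prescribed element of rank at most
$2\sqrt n+tn^{1/6}$. By the theorem of Baik, Deift and Johansson~[1], the variable
$(L_1-2\sqrt n)/n^{1/6}$ has the continuous limiting distribution function $F$ of Tracy and
Widom. Hence
$$
\liminf_{n\to\infty}\ \operatorname{Prob}(x\ge z_n)\ \ge\ 1-F(t)
$$
in every $1$-differential poset, and $Y$ shows that this cannot be improved.

We now pass to dual graded graphs. Here Schensted's theorem cannot determine the graph,
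since one may take the shape of a permutation to be the permutation itself. At the other
extreme, a chain with one edge going up from rank $n$ and $n$ edges going down from it has a
single shape of each size. The next proposition finds the least number of shapes which
suffices for Schensted's theorem.

\begin{prop}
Let a pair of $r$-dual graded graphs and a bumping scheme be given. If
$L_1(\sigma),\ldots,L_r(\sigma)$ are functions of $\sh(\sigma)$, then
$$
|V_n|\ge p_r(n)\qquad\text{for every }n.
$$
\end{prop}

\begin{proof}
Write $L_c(\sigma)=\ell_c(\sh(\sigma))$, and set $\ell_c=0$ on any vertex which is not a
shape. Regard $\ell_c$ as a diagonal operator. For a noncommutative polynomial $W$ in the
symbols $U,D,\ell_1,\ldots,\ell_r$, let $\varphi(W)$ be the coefficient of $\zero$ in
$W\zero$. We give $U$ degree $1$, $D$ degree $-1$, and each $\ell_c$ degree $0$.

If $W$ is a monomial, then $\varphi(W)$ is a sum over walks from $\zero$ to $\zero$, each
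weighted by certain values of the $\ell_c$ along the way. It vanishes unless the steps are
as in (F). If they are, then (F) turns it into a sum over rook placements, weighted by the
values of the $L_c$ on certain rectangles. This last sum does not involve the graph. So
$\varphi$ is the same for every graph satisfying the hypothesis, and by (R1) we may compute
it in $Y^r$, with $\ell_c(\nu)=\nu^c_1$.

Call a function on $Y^r$ {\it expressible\/} if, for every $N$, some polynomial homogeneous
of degree $0$ acts on ranks at most $N$ as multiplication by that function. The function
$\nu^c_1$ is expressible. Suppose that $\nu^c_i$ is, and let $g$ express it on ranks at most
$N+1$. On ranks at most $N$, the operators
$$
u=gU-Ug,\qquad v=Dg-gD
$$
respectively add and remove a square in row $i$ of $\nu^c$, giving zero when this is
impossible. Consequently $u^mv^m$ fixes $\nu$ if $\nu^c_i-\nu^c_{i+1}\ge m$ and kills it
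otherwise. Thus
$$
g-\sum_{m=1}^Nu^mv^m
$$
acts on these ranks as $\nu^c_{i+1}$. By induction every row length is expressible.

By interpolation, for each $\nu$ of rank $n$ there is a polynomial $E_\nu$ of degree $0$ which
acts on rank $n$ of $Y^r$ as the projection onto $\nu$. For $\mu$ and $\nu$ of rank $n$ we
then have
$$
\varphi(D^nE_\mu E_\nu U^n)=
\begin{cases}f_\nu^2&\text{if }\mu=\nu,\\0&\text{otherwise.}\end{cases}
$$
Now read this formula in the given graph. It shows that the $p_r(n)$ vectors
$E_\nu U^n\zero\in\mathbb RV_n$ are linearly independent.
\end{proof}

The last step is the standard Hankel rank bound from the theory of weighted automata [5,15].
The principle that the top line of an ensemble determines the others has a probabilistic
counterpart in the work of Dimitrov and Matetski [4].

Schensted's theorem fixes the poset and the lone squares, but leaves the rest of the scheme
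free. We now turn to properties which fix the entire algorithm. Let $X$ again be an
$r$-differential poset with a bumping scheme. Call the algorithm {\it classical through
rank~$n$\/} if there is an isomorphism $\theta$ from ranks $0,\ldots,n$ of $Y^r$ onto those of
$X$ such that $\sh(\sigma)=\theta\Lambda(\sigma)$ for all $\sigma$ of length at most $n$. Call
it {\it classical\/} if one isomorphism does this for all $n$.

Suppose that the algorithm is classical through rank $n$. Let $\sigma$ have length $n+1$, and
put
$$
(\nu,\mu',\mu'')=\bigl(\Lambda(\sigma),\Lambda(\sigma'),\Lambda(\sigma'')\bigr).
$$
If $\mu'\ne\mu''$, then $\sh(\sigma)$ is the common upper cover of $\theta\mu'$ and
$\theta\mu''$. If $\mu'=\mu''=\mu$, then $\nu$ is the image under row insertion of a unique
color $c$ or lower cover $\omega$ of $\mu$, and $\sh(\sigma)$ is accordingly
$\beta_{\theta\mu}(c)$ or $\beta_{\theta\mu}(\theta\omega)$. In either case the shape depends
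only on the triple, and we may write
\begin{equation}
\sh(\sigma)=G(\nu,\mu',\mu''). \tag{2.8}
\end{equation}
The second case also shows that $\nu\mapsto G(\nu,\mu,\mu)$ is a bijection from the upper
covers of $\mu$ to those of $\theta\mu$.

\begin{prop}
If $G(\nu,\mu',\mu'')$ depends only on $\nu$, then $\theta$ extends so as to make the algorithm
classical through rank $n+1$.
\end{prop}

\begin{proof}
Let $\theta\nu$ be the common value. For each $\mu$ of rank $n$, the map $\theta$ carries the
upper covers of $\mu$ bijectively onto those of $\theta\mu$. It is therefore onto rank $n+1$,
and it will be an isomorphism once we know that it is injective.

Suppose that $\theta\nu_1=\theta\nu_2=y$, and choose $\mu_1\lessdot\nu_1$ and
$\mu_2\lessdot\nu_2$. If $\mu_1=\mu_2$, then $\nu_1=\nu_2$ by the bijection at $\mu_1$.
Otherwise $\theta\mu_1$ and $\theta\mu_2$ have the common upper cover $y$, and hence a common
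lower cover. So $\mu_1$ and $\mu_2$ have a common lower cover, and hence a common upper cover
$\nu$. By uniqueness of common covers, $\theta\nu=y$. The bijections at $\mu_1$ and $\mu_2$ now
give $\nu_1=\nu=\nu_2$.
\end{proof}

For words on the same set of letters, write $\sigma\equiv\tau$ if $P(\sigma)=P(\tau)$. We saw in
Section~1 that this relation is always preserved when a letter is added on the right. It is a
congruence, like the plactic relation, exactly when it is also preserved on the left.

\begin{prop}[Uniqueness]
For any bumping scheme on any $r$-differential poset, the following are equivalent.
\begin{enumerate}
\item The algorithm is classical. That is, up to isomorphism it is row insertion on $Y^r$.
\item For every $\sigma$, $\sh(\sigma^\#)=\sh(\sigma)$.
\item For every $\sigma=\sigma_1\sigma_2\ldots\sigma_n$,
$\sh(\sigma_2\ldots\sigma_n)\le\sh(\sigma)$.
\end{enumerate}
If $r=1$, they are also equivalent to the following.
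\begin{enumerate}
\item[(4)] If $\sigma\equiv\tau$, then $a\sigma\equiv a\tau$ for every new letter $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Fact (R2), applied in each color, shows that (1) implies (2). Since
$(\sigma_2\ldots\sigma_n)^\#=(\sigma^\#)'$, condition (2) implies (3).

Assume (3). Every algorithm is classical through rank $0$, so by induction it suffices to check
the hypothesis of Prop.~6. Fix a triple $(\nu,\mu',\mu'')$ as in (2.8). We claim that
\begin{equation}
G(\nu,\mu',\mu'')\ \text{ covers }\ \theta\kappa\quad
\text{for every }\kappa\lessdot\nu. \tag{2.9}
\end{equation}
This is clear for $\kappa=\mu'$. Otherwise let $a$ and $b$ be the distinct squares $\nu/\mu'$ and
$\nu/\kappa$, and let $b$ lie in component $c$. Then $b$ is a removable square of $\mu'$ as well.

There is a standard tableau $T$ on component $c$ of $\mu'$ for which the slide in (R3) ends at
$b$. To obtain one, fill this component apart from $b$ in any standard way with $2,3,\ldots$,
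slide the hole backward from $b$ to the corner, and write $1$ there. Choose a saturated chain
from $\zero$ to $\mu'$ whose first step is in component $c$, and which adds the squares of that
component in the order given by $T$. Extend it by the square $a$ to a chain $Q$ ending at $\nu$.

The slide in component $c$ of $Q$ still ends at $b$. Indeed, if $a$ lies in that component then it
holds the largest entry, so it is never preferred to the neighbor which was used in $T$. The slide
therefore reaches $b$, and it stops there because $b$ is removable from $\nu$.

Let $\sigma$ be a permutation whose recording chain under row insertion is $Q$, and whose insertion
chain ends with $\mu''\lessdot\nu$. Its triple is $(\nu,\mu',\mu'')$, and its first letter has color
$c$. By (R3), deleting that letter leaves a permutation $\tau$ with $\Lambda(\tau)=\kappa$. Hence
$\sh(\tau)=\theta\kappa$, and (3) gives (2.9).

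If $\nu$ has at least two lower covers, then (2.9) determines $G(\nu,\mu',\mu'')$, because common
upper covers are unique. If it has just one, then there is only one triple beginning with $\nu$. So
Prop.~6 applies, and (3) implies (1).

Now let $r=1$. Fact (R4) shows that (1) implies (4). Assume (4), so that any factor of a word may be
replaced by an equivalent one. The axioms force $X$ to agree with $Y$ through rank $3$. The elements
of rank $3$ have $f_x=1,2,1$. The first and last of them have no common lower cover, and hence no
common upper cover. Thus $f_y\le3$ in rank $4$, and by (1.1) no class of permutations of length $4$
has more than three members.

The permutations $123$, $132$ and $312$ have the same chain $P$ through rank $2$. The shapes of the
first two are the two upper covers of $\sh(12)$. Hence $312$ is equivalent to $123$ or to $132$. In
the former case we would have
$$
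1423\equiv1234\equiv3124\equiv3412,
$$
which is too many. So $132\equiv312$. In the same way $231$ is equivalent to $213$ or to $321$, and
the latter would give
$$
4231\equiv4321\equiv3421\equiv3241.
$$
So $213\equiv231$.

It follows from (R4) that permutations with the same ordinary insertion tableau have the same shape
in $X$. Taking inverses, so do permutations with the same ordinary recording tableau. Any two pairs
of tableaux of one shape are joined by changing one tableau at a time. Therefore $\sh(\sigma)$
depends only on $\Lambda(\sigma)$, and Prop.~6 gives (1) by induction.
\end{proof}

As an example, consider the scheme on $Y$ shown in [9, Fig.~4]. It matches the removable squares,
listed from the first row outward, with the addible squares listed in the opposite order. Its lone
square is in the first row, so by Prop.~3 it obeys Schensted's theorem. By Prop.~7 it must fail all
of (2), (3) and (4). In fact it assigns the shape $(2,2)$ to $1432$ and the shape $(1,1,1)$ to $432$.

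We close with two remarks. First, one might hope that some poset and some scheme would make the
shape monotone under pattern containment. Every order ideal of shapes would then enumerate a pattern
class. There is no such algorithm. It would satisfy (3), and so would be classical. But the RSA gives
$25314$ the shape $(3,1,1)$, and gives its subword $2514$ the shape $(2,2)$.

Second, Props.~4 and 5 give two senses in which $Y$ is extremal, but neither compares the rank sizes
of $Y$ with those of another $1$-differential poset. By Prop.~3, such a poset never satisfies the
hypothesis of Prop.~5. To reach Stanley's conjecture by this route, one would need a version of
Prop.~5 which uses only the inequality (2.2). We do not know whether one exists.

\section*{References}

\begin{enumerate}

\item[{[1]}] Baik, J., Deift, P., and Johansson, K., ``On the Distribution of the Length of the
Longest Increasing Subsequence of Random Permutations,'' J.~Amer.\ Math.\ Soc., {\bf 12}, 1119--1178
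(1999).

\item[{[2]}] Byrnes, P., ``Structural Aspects of Differential Posets,'' Thesis, University of
Minnesota, 2012.

\item[{[3]}] Dai, X., Deng, W., Shi, Y., Wu, T., and Yang, Y., ``An Explicit Counterexample to
Stanley's Rankwise Lower-Bound Conjecture for Differential Posets,'' arXiv:2607.22988 (2026).

\item[{[4]}] Dimitrov, E., and Matetski, K., ``Characterization of Brownian Gibbsian Line
Ensembles,'' Ann.\ Probab., {\bf 49}, 2477--2529 (2021).

\item[{[5]}] Fliess, M., ``Matrices de Hankel,'' J.~Math.\ Pures Appl., {\bf 53}, 197--222 (1974).

\item[{[6]}] Fomin, S., ``Generalized Robinson-Schensted-Knuth Correspondence,'' Zap.\ Nauchn.\
Sem.\ LOMI, {\bf 155}, 156--175 (1986).

\item[{[7]}] Fomin, S., ``Duality of Graded Graphs,'' J.~Algebraic Combin., {\bf 3}, 357--404 (1994).

\item[{[8]}] Fomin, S., ``Schensted Algorithms for Dual Graded Graphs,'' J.~Algebraic Combin.,
{\bf 4}, 5--45 (1995).

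\item[{[9]}] Garsia, A.~M., and McLarnan, T.~J., ``Robinson-Schensted Algorithms Obtained from
Tableau Recursions,'' manuscript, 1987; arXiv:2201.12908.

\item[{[10]}] Knuth, D.~E., ``Permutations, Matrices, and Generalized Young Tableaux,'' Pacific
J.~Math., {\bf 34}, 709--727 (1970).

\item[{[11]}] Lewis, J.~B., ``On Differential Posets,'' Senior Thesis, Harvard University, 2007.

\item[{[12]}] Roby, T.~W., ``Applications and Extensions of Fomin's Generalization of the
Robinson-Schensted Correspondence to Differential Posets,'' Thesis, M.I.T., 1991.

\item[{[13]}] Schensted, C., ``Longest Increasing and Decreasing Subsequences,'' Canad.\ J.~Math.,
{\bf 13}, 179--191 (1961).

\item[{[14]}] Sch\"utzenberger, M.-P., ``Quelques remarques sur une construction de Schensted,''
Math.\ Scand., {\bf 12}, 117--128 (1963).

\item[{[15]}] Sch\"utzenberger, M.-P., ``On the Definition of a Family of Automata,'' Information
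and Control, {\bf 4}, 245--270 (1961).

\item[{[16]}] Stanley, R.~P., ``Differential Posets,'' J.~Amer.\ Math.\ Soc., {\bf 1}, 919--961
(1988).

\item[{[17]}] Stanley, R.~P., ``Enumerative Combinatorics, vol.~2,'' with an appendix by S.~Fomin,
Cambridge, Cambridge University Press, 1999.

\item[{[18]}] Stanley, R.~P., and Zanello, F., ``On the Rank Function of a Differential Poset,''
Electron.\ J.~Combin., {\bf 19}, no.~2, Paper 13 (2012).

\item[{[19]}] Worley, D.~R., ``On the Combinatorics of Tableaux: Classification of Lattices
Underlying Schensted Correspondences,'' arXiv:2511.07611 (2025).

\end{enumerate}

\end{document}
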